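\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bN{\mathbb{N}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\hyp{\mathrm{hyp}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Rad{Rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\begin{document}
\title{Small $C^1$ actions of finitely generated groups on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on manifolds, Thurston stability, Alexander polynomial,
$C^1$--close to the identity}

\begin{abstract}
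Let $G$ be a finitely generated group, let $N$ be the normal closure of a finite
subset of $G$, and let $M$ be a compact manifold. We prove that if no nonzero
homomorphism $N\to\bR$ is bounded on each $G$--conjugacy class, then $N$ acts trivially
in every $C^1$ action of $G$ on $M$ near the trivial one. We prove the converse when
$G/N$ is left-orderable and virtually nilpotent. As a consequence, we determine exactly
which finitely generated groups have only abelian small actions. For a knot group,
fibered or not, the condition is that the Alexander polynomial has no root on the unit
circle. We also determine which abelian--by--free abelian groups have faithful small
actions, and we solve the analogous problem on subsets of normed spaces for all
finitely generated groups. These results extend and sharpen a theorem of Bonatti, Kim,
Koberda and Triestino, who gave a sufficient condition when $N$ is finitely generated
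and $G/N$ is infinite cyclic.

\smallskip
{\noindent\footnotesize\textbf{MSC\textup{2020}:} Primary 37C85. Secondary 20E22, 20F16, 57K14.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns actions of a finitely generated group $G$ in which all the
generators are $C^1$--near the identity. Throughout, $M$ is a compact smooth manifold of
positive dimension, possibly with boundary, and $\rho_0\in\Hom(G,\Diff^1(M))$ is the
trivial representation. We call a normal subgroup $N$ of $G$ \emph{negligible on $M$} if
$\rho(N)=1$ for all $\rho$ in some neighborhood of $\rho_0$.

The argument of Thurston's stability theorem~\cite{Thurston,Bonatti} shows that $G$
itself is negligible when $H^1(G,\bR)=0$. McCarthy~\cite{McCarthy} found a second source
of negligible subgroups, in abelian--by--cyclic groups defined by hyperbolic matrices.
The most general earlier result that we know in this direction is due to Bonatti, Kim,
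Koberda and Triestino~\cite[Theorem 1.1]{BKKT}. It says that in an extension
\[1\to H\to G\to\bZ\to1\]
with $H$ finitely generated, $H$ is negligible provided that the monodromy $\psi^*$ has
no eigenvalue of modulus one on $H^1(H,\bR)\ne0$.

We will allow an arbitrary quotient and an infinitely generated kernel, and we will
prove converses. The following notion takes the place of an eigenvector with eigenvalue
of modulus one. For a normal subgroup $N$ of $G$, a homomorphism $\phi\colon N\to\bR$ is
\emph{class-bounded} if
\[\sup_{g\in G}|\phi(g^{-1}hg)|<\infty\qquad\text{for each }h\in N.\]
We say that $N$ is \emph{finitely normally generated} if it is the normal closure in $G$
of a finite set. This is automatic when $G/N$ is finitely presented.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group, and let $N$ be a finitely normally generated
normal subgroup.
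\begin{enumerate}
\item If $N$ has no nonzero class-bounded homomorphism, then $N$ is negligible on $M$.
\item If $G/N$ is left-orderable and virtually nilpotent, for instance torsion-free
nilpotent, then the converse holds.
\end{enumerate}
\end{thm}

Neither hypothesis on $G/N$ can be omitted from part (2); see
Subsection~\ref{ss:examples}.

Suppose that $G/H\cong\bZ$. Then $H_1(H,\bC)$ is a finitely generated
$\bC[t^{\pm1}]$--module, and its order $P(t)$ is the \emph{Alexander polynomial} of the
extension. Here $P=0$ if the module is not torsion. When $H$ is finitely generated, $P$
is the characteristic polynomial of $\psi^*$. The next statement therefore contains the
theorem of~\cite{BKKT}, removes the finiteness assumption on $H$, and shows that
hyperbolicity is necessary.

\begin{cor}\label{cor:cyclic}
Let $1\to H\to G\to\bZ\to1$ be exact, with $G$ finitely generated. Then $H$ is
negligible on $M$ if and only if $P$ has no zero on the unit circle. If $P$ has such a
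zero and $\dim M\ge2$, then $\rho_0$ is even a $C^\infty$ limit of $C^\infty$ actions
that are nontrivial on $H$.
\end{cor}

When $b_1(G)\ge2$, every such polynomial vanishes at $1$, so cyclic quotients give no
information. Theorem~\ref{thm:main} still decides whether small actions must be abelian.
For a character $\chi\colon G\to U(1)$, let $\bC_\chi$ be the corresponding
one-dimensional $G$--module.

\begin{thm}\label{thm:abelian}
Let $G$ be any finitely generated group, and let $Q=H_1(G,\bZ)/\mathrm{torsion}$.
The following are equivalent.
\begin{enumerate}
\item Every $C^1$ action of $G$ on $M$ sufficiently near $\rho_0$ has abelian image.
\item Every $C^1$ action of $G$ on $M$ sufficiently near $\rho_0$ factors through $Q$.
\item The cup product $\bigwedge^2H^1(G,\bR)\to H^2(G,\bR)$ is injective, and
$H^1(G,\bC_\chi)=0$ for every nontrivial character $\chi\colon Q\to U(1)$.
\end{enumerate}
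\end{thm}

In particular, the application to $3$--manifolds in~\cite{BKKT} does not need a
fibration, and it becomes an equivalence.

\begin{cor}\label{cor:3M}
Let $T$ be a compact connected $3$--manifold with $b_1(T)=1$, such as a knot exterior.
All actions of $\pi_1(T)$ on $M$ sufficiently near $\rho_0$ are abelian if and only if
the Alexander polynomial of $T$ has no zero on the unit circle.
\end{cor}

For example, the knots $6_1$ and $5_2$ are not fibered, and their Alexander polynomials
are $2t^2-5t+2$ and $2t^2-3t+2$. The first knot group has only abelian small actions.
The second has nonabelian actions arbitrarily near $\rho_0$ on every $M$.

\subsection{Faithful actions of metabelian groups}

An action on $[0,1]$ is \emph{$C^1$--close to the identity} if its conjugates under
$\Diff^1([0,1])$ accumulate at $\rho_0$. Bonatti and Farinelli~\cite[Question 1]{BF}
asked which groups have faithful actions of this kind. Bonatti and Rezaei proved that
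finitely generated, residually torsion-free nilpotent groups do; see
\cite[Theorem 1.3]{BKKT}, and compare~\cite{FF,Navas,Parkhe}. Finitely generated
left-orderable groups of subexponential growth have faithful actions arbitrarily near
$\rho_0$, by Kim, Matte Bon, de la Salle and Triestino~\cite{KMST}. We answer the
question for a class of metabelian groups that includes McCarthy's.

For a module $A$ over $\bZ[\bZ^b]=\bZ[t_1^{\pm1},\ldots,t_b^{\pm1}]$, define the submodule
\[A_\hyp=\{a\in A: pa=0\text{ for some }p\in\bZ[\bZ^b]\text{ with no zero on }U(1)^b\}.\]

\begin{thm}\label{thm:faithful}
Let $1\to A\to G\to\bZ^b\to1$ be exact, with $G$ finitely generated and $A$ abelian.
Then $A_\hyp$ is negligible on $M$, and there are actions on $M$ arbitrarily near
$\rho_0$ whose kernel is exactly $A_\hyp$. Moreover, $G$ has a faithful action on
$[0,1]$ that is $C^1$--close to the identity if and only if $A_\hyp=0$.
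\end{thm}

Consider McCarthy's group $\langle\bZ^d,t\mid tvt^{-1}=Bv\rangle$, where $B$ is a
nonsingular integer matrix. Here $A_\hyp=0$ exactly when each $\bQ$--irreducible factor
of the characteristic polynomial of $B$ has a root of modulus one. For irreducible
non-hyperbolic $B$, faithful $C^1$ actions on the interval were constructed by Bonatti,
Monteverde, Navas and Rivas~\cite{BMNR}. Theirs is the closest precedent for our
converse statements.

In rank two, let $G_p=\bZ[x^{\pm1},y^{\pm1}]/(p)\rtimes\bZ^2$. Baumslag's group
$G_{1+x-y}$ has faithful actions arbitrarily near $\rho_0$, whereas all sufficiently
small actions of $G_{3+x-y}$ are abelian.

\subsection{A converse to Thurston stability}

The proof of Theorem~\ref{thm:main}(1) uses neither compactness, nor differentiability,
nor finite dimension. Fix a finite symmetric generating set $S$ of $G$. An action of $G$
on a subset $X$ of a real normed space is \emph{$\epsilon$--small} if $x\mapsto sx-x$ is
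$\epsilon$--Lipschitz on $X$ for each $s\in S$. In this setting we obtain a complete
answer, with no assumption on $G$.

Call $G$ \emph{boundedly indicable} if each nontrivial, finitely normally generated
normal subgroup has a nonzero class-bounded homomorphism.

\begin{thm}\label{thm:banach}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item $G$ has a faithful $\epsilon$--small action for every $\epsilon>0$ if and only if
$G$ is boundedly indicable.
\item There is a smallest normal subgroup $\Rad(G)$ with boundedly indicable quotient.
An element lies in $\Rad(G)$ if and only if, for some $\epsilon>0$, it acts trivially in
every $\epsilon$--small action.
\end{enumerate}
\end{thm}

The actions built for this theorem are on discrete subsets of Banach spaces, and we do
not claim that they can be realized on manifolds. The two problems do have the same
answer in the following range.

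\begin{cor}\label{cor:vn}
If $G$ is finitely generated and $G/N$ is virtually nilpotent, then $N$ is negligible on
$M$ if and only if $N\le\Rad(G)$.
\end{cor}

Finally, in Section~\ref{sec:general} we return to the setting of~\cite{BKKT} and show
that the generator of $\bZ$ need not be near the identity. It suffices that its rates of
expansion lie in a spectral gap of $\psi^*$.

\section{Preliminaries}

We write $|g|$ for word length with respect to $S$, both in $G$ and in its quotients.
For a quotient $Q=G/N$ we fix a set-theoretic section $\sigma\colon Q\to G$ with
$|\sigma(q)|=|q|$, and we put
\[\kappa(g,q)=\sigma(gq)^{-1}g\,\sigma(q)\in N.\]
Then $\kappa(gg',q)=\kappa(g,g'q)\kappa(g',q)$, and $|\kappa(s,q)|\le2|q|+2$ for
$s\in S$. To a homomorphism $\phi\colon N\to\bR$ we associate the normal subgroup
\[K_\phi=\{h\in N:\phi(g^{-1}hg)=0\text{ for all }g\in G\}.\]

\subsection{The space of $C^1$ actions}

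The space $\Hom(G,\Diff^1(M))$ carries the topology of $C^1$ convergence on $S$. We fix a
smooth embedding of $M$ in a Euclidean space.

\begin{lem}\label{lem:small}
For each $\epsilon>0$, all actions in some neighborhood of $\rho_0$ are $\epsilon$--small.
\end{lem}

\begin{proof}
By compactness, there are $r,C>0$ such that any $x,y\in M$ with $\|x-y\|<r$ are joined by
a path in $M$ of length at most $C\|x-y\|$. If the map $x\mapsto f(x)-x$ and its
derivative are bounded by $\delta$, then this map is Lipschitz with constant
$\max(C\delta,2\delta/r)$.
\end{proof}

\subsection{Approximate linearization}

As in~\cite{BKKT}, we write $\Delta_x(g)=gx-x$. The first estimate below is a form of
Bonatti's approximate linearization~\cite{Bonatti}.

\begin{lem}\label{lem:linear}
In an $\epsilon$--small action, $x\mapsto\Delta_x(g)$ is Lipschitz with constant
$(1+\epsilon)^{|g|}-1$. Moreover, for all $g,h\in G$ and $x\in X$,
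\begin{align}
\|\Delta_x(gh)-\Delta_x(g)-\Delta_x(h)\|&\le\big((1+\epsilon)^{|g|}-1\big)\|\Delta_x(h)\|,
\label{eq:add}\\
\|\Delta_x(g^{-1}hg)\|&\le(1+\epsilon)^{|g|}\|\Delta_{gx}(h)\|.\label{eq:conj}
\end{align}
\end{lem}

\begin{proof}
Each $g$ acts as a $(1+\epsilon)^{|g|}$--Lipschitz map. The first assertion follows by
induction from $\Delta_x(sg)=\Delta_{gx}(s)+\Delta_x(g)$. The vector on the left of
\eqref{eq:add} is $\Delta_{hx}(g)-\Delta_x(g)$, and the vector on the left of
\eqref{eq:conj} is $g^{-1}(hgx)-g^{-1}(gx)$.
\end{proof}

\subsection{Virtually nilpotent quotients}

A finitely generated virtually nilpotent group $Q$ has polynomial growth~\cite{Wolf}, has
a finite presentation $\langle S\mid W\rangle$, and satisfies a polynomial isoperimetric
inequality~\cite{GHR,Bridson}. By van Kampen's lemma~\cite{Bridson}, there is then a
polynomial $\Pi$ with the following property. Every word of length at most $n$ that is
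trivial in $Q$ is freely equal to a product of at most $\Pi(n)$ words $u^{-1}w^{\pm1}u$,
where $w\in W$ and $u$ has length at most $\Pi(n)$.

We call a homomorphism $\phi\colon N\to\bR$ \emph{tempered} if, for each $h\in N$, the
quantity $|\phi(g^{-1}hg)|$ is bounded by a polynomial in $|g|$. Class-bounded
homomorphisms are tempered.

\begin{lem}\label{lem:poly}
If $G/N$ is virtually nilpotent and $\phi\colon N\to\bR$ is tempered, then $|\phi(h)|$ is
bounded by a polynomial in $|h|$.
\end{lem}

\begin{proof}
Decompose a shortest word for $h$ as above, and evaluate the product in $G$. The finitely
many words of $W$ represent elements of $N$. So $\phi(h)$ is a sum of at most $\Pi(|h|)$
terms, each bounded by one fixed polynomial in $\Pi(|h|)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{From small actions to class-bounded homomorphisms}

We rescale displacements as Thurston does~\cite{Thurston}, at a point of nearly maximal
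displacement as in~\cite{McCarthy,BKKT}. The scale is set by the normal generators of $N$
alone. This resembles the normalization by the largest defect of a relator
in~\cite{DGLT}.

\begin{lem}\label{lem:base}
Let $R\subseteq G$ be finite, and consider an $\epsilon$--small action, with
$\epsilon>0$, in which some element of $R$ acts nontrivially. Put
$d(x)=\max_{r\in R}\|\Delta_x(r)\|$. Then there is $x\in X$ such that $d(x)>0$ and
\[\|\Delta_x(g^{-1}rg)\|\le(1+\epsilon)^{2|g|+1}d(x)\qquad\text{for all }g\in G,\ r\in R.\]
\end{lem}

\begin{proof}
Pick $y$ with $d(y)>0$. By \eqref{eq:add} we have
$\|\Delta_y(sg)\|\le\|\Delta_y(s)\|+(1+\epsilon)\|\Delta_y(g)\|$ for $s\in S$. Hence
\[\|gy-y\|\le\epsilon^{-1}(1+\epsilon)^{|g|}\max_{s\in S}\|\Delta_y(s)\|.\]
Since $d$ is Lipschitz, the number $m=\sup_g(1+\epsilon)^{-|g|}d(gy)$ is finite and
positive. Choose $x=g_0y$ with $(1+\epsilon)^{-|g_0|}d(x)\ge m/(1+\epsilon)$. Then
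\[d(gx)\le m(1+\epsilon)^{|g|+|g_0|}\le(1+\epsilon)^{|g|+1}d(x),\]
and \eqref{eq:conj} gives the conclusion.
\end{proof}

\begin{prop}\label{prop:limit}
Let $N$ be finitely normally generated. Suppose that $\rho_n$ is an $\epsilon_n$--small
action with $\rho_n(N)\ne1$ for each $n\ge1$, where $0<\epsilon_n\to0$. Then $N$ has a
nonzero class-bounded homomorphism $\phi$. Moreover, $\phi$ can be chosen to vanish on
every $h\in N$ such that $\rho_n(h)=1$ for all large $n$.
\end{prop}

\begin{proof}
Let $R$ be a finite symmetric set with normal closure $N$. Let $x_n$ be the point given
by Lemma~\ref{lem:base} for $\rho_n$, and set
\[v_n(h)=\frac{\rho_n(h)x_n-x_n}{\max_{r\in R}\|\rho_n(r)x_n-x_n\|}\qquad(h\in N).\]
For $g\in G$ and $r\in R$, the lemma gives
\begin{equation}\label{eq:one}
\limsup_n\|v_n(g^{-1}rg)\|\le1.
\end{equation}
Each $h\in N$ is a product of such conjugates. By \eqref{eq:add} and induction on the
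number of factors, $\|v_n(h)\|$ is bounded in $n$. Applying \eqref{eq:add} again, we get
\begin{equation}\label{eq:hom}
\|v_n(hh')-v_n(h)-v_n(h')\|\to0\qquad(h,h'\in N).
\end{equation}

After passing to a subsequence, one element $r_0\in R$ satisfies $\|v_n(r_0)\|=1$ for all
$n$. The Hahn--Banach theorem provides linear functionals $\lambda_n$ of norm one with
$\lambda_n(v_n(r_0))=1$. As $N$ is countable, the limit $\phi(h)=\lim\lambda_n(v_n(h))$
exists for all $h\in N$ along a further subsequence. It is a homomorphism by
\eqref{eq:hom}, and $\phi(r_0)=1$.

If $h$ is a product of $k$ conjugates of elements of $R$, then so is each conjugate of
$h$. Thus \eqref{eq:one} gives $|\phi(g^{-1}hg)|\le k$ for all $g\in G$. The last
assertion is clear from the definition of $\phi$.
\end{proof}

\subsection{From tempered homomorphisms to small actions}

We use wandering intervals parametrized by the arctangent charts of
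Yoccoz~\cite{Yoccoz}, as in~\cite{FF,KMST}. The lengths must be chosen to absorb an
unbounded cocycle of translations inside the intervals.

Let $Y$ be a countable totally ordered set. We write $y\to\infty$ when $y$ leaves every
finite subset of $Y$. A \emph{weight} is a function $a\colon Y\to(0,\infty)$ with
$\sum_y1/a(y)<\infty$. Put $J_a=[0,\sum_y1/a(y)]$, and define
\[p_a(y,u)=\sum_{y'<y}\frac1{a(y')}+\frac1\pi\int_{-\infty}^u\frac{dv}{v^2+a(y)^2}.\]
The image of $\{y\}\times\bR$ is an open interval of length $1/a(y)$. So $p_a$ is an
increasing bijection from $Y\times\bR$, ordered lexicographically, onto an open set
$U_a\subset J_a$ of full measure.

\begin{lem}\label{lem:glue}
Let $a,a'$ be weights, let $\gamma$ be an increasing bijection of $Y$, and let
$T(y,u)=(\gamma y,u+c(y))$ for some $c\colon Y\to\bR$. Suppose that
\[\eta(y):=\frac{|c(y)|+|a'(\gamma y)-a(y)|}{a(y)}\to0\qquad\text{as }y\to\infty.\]
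Then $p_{a'}Tp_a^{-1}$ extends to a $C^1$ diffeomorphism $f\colon J_a\to J_{a'}$. Its
derivative is $1$ at both endpoints, and $|(Df)^{-1/2}-1|\le\sup\eta$.
\end{lem}

\begin{proof}
The derivative of $f=p_{a'}Tp_a^{-1}$ at $p_a(y,u)$ is
\[\xi=\frac{u^2+a(y)^2}{(u+c(y))^2+a'(\gamma y)^2}.\]
It tends to $1$ as $u\to\pm\infty$. The triangle inequality in $\bR^2$ gives
$|\xi^{-1/2}-1|\le\eta(y)$.

Set $\xi=1$ on $J_a\setminus U_a$. If we replace $\xi$ by $1$ on all but finitely many of
the intervals, we get a continuous function. Such functions approximate $\xi$ uniformly,
because $\eta(y)\to0$. Hence $\xi$ is continuous and positive on $J_a$. For $x\in U_a$,
the map $f$ sends $U_a\cap[0,x]$ onto $U_{a'}\cap[0,f(x)]$. Both $U_a$ and $U_{a'}$ have
full measure, so $f(x)=\int_0^x\xi$. This formula defines the extension.
\end{proof}

\begin{prop}\label{prop:realize}
Suppose that $Q=G/N$ is left-orderable and virtually nilpotent. Let
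$\phi_i\colon N\to\bR$, for $i\in\bN$, be tempered homomorphisms, and put
$K=\bigcap_iK_{\phi_i}$. Then $G$ has an action on $[0,1]$ with kernel $K$ that is
$C^1$--close to the identity. It also has $C^1$ actions on $M$ with kernel $K$ that are
arbitrarily near $\rho_0$.
\end{prop}

\begin{proof}
Fix a left order on $Q$, and order $Y=\bN\times Q$ lexicographically. For $y=(i,q)$, put
$gy=(i,gq)$ and $c(g,y)=\phi_i(\kappa(g,q))$. Then
\[g(y,u)=(gy,u+c(g,y))\]
is an order-preserving action of $G$ on $Y\times\bR$. An element $g$ acts trivially
exactly when $g\in N$ and $\phi_i(\sigma(q)^{-1}g\sigma(q))=0$ for all $i$ and $q$. Since
$\phi_i$ is invariant under conjugation by $N$, the kernel is $K$.

By Lemma~\ref{lem:poly} and the polynomial growth of $Q$, for each $i$ there is a
positive integer $k_i$ such that
\[\max_{s\in S}|c(s,(i,q))|=O\big((1+|q|)^{k_i-1}\big),\qquad
\sum_{q\in Q}\frac1{1+|q|^{k_i}}<\infty.\]
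For constants $C_i\ge1$ to be chosen, put
\[a(i,q)=C_i+|q|^{k_i},\qquad e(y)=\max_{s\in S}\big(|c(s,y)|+|a(sy)-a(y)|\big).\]
For fixed $i$, the function $e(i,q)$ is independent of $C_i$ and is
$O((1+|q|)^{k_i-1})$. So we may take $C_i$ so large that $\sum_q1/a(i,q)\le2^{-i}$ and
$e(i,q)/a(i,q)\le2^{-i}$ for all $q$. Then $a$ is a weight, and $e(y)/a(y)\to0$ as
$y\to\infty$.

Let $L\ge1$, and apply Lemma~\ref{lem:glue} to each generator, with both weights equal to
$L+a$. We obtain a $C^1$ action $\rho^L$ on $J_{L+a}$ with kernel $K$. Since
$\sup_y e(y)/(L+a(y))\to0$ as $L\to\infty$, the derivatives of the generators tend
uniformly to $1$. The same lemma, applied to the identity map and the weights $1+a$ and
$L+a$, shows that $\rho^L$ is $C^1$ conjugate to $\rho^1$. Rescaling each $J_{L+a}$
affinely to $[0,1]$ proves the first assertion.

Now let $n=\dim M$, and embed $S^{n-1}\times[0,1]$ as a spherical shell in a chart of
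the interior of $M$. Let $G$ act by $\mathrm{id}\times\rho^L$ on the shell, and trivially
elsewhere. This action is $C^1$, because all derivatives of $\rho^L$ at $0$ and $1$ equal
$1$. It has kernel $K$, and it tends to $\rho_0$ as $L\to\infty$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N$ is not negligible, there are actions $\rho_n\to\rho_0$ with $\rho_n(N)\ne1$.
Lemma~\ref{lem:small} and Proposition~\ref{prop:limit} then give a nonzero class-bounded
homomorphism. This proves (1). For (2), let $\phi\ne0$ be class-bounded, and apply
Proposition~\ref{prop:realize} with $\phi_i=\phi$ for all $i$. The resulting actions have
kernel $K_\phi\subsetneq N$, so $N$ is not negligible.
\end{proof}

\section{Free abelian quotients}

\subsection{Unitary characters of modules}

Let $Q\cong\bZ^b$ and $\Lambda=\bZ[Q]$. We extend each character
$\chi\in\widehat Q=\Hom(Q,U(1))$ linearly to $\bC[Q]$. We say that $\chi$ \emph{occurs}
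in a $\Lambda$--module $A$ if $\Hom_Q(A,\bC_\chi)\ne0$.

\begin{lem}\label{lem:module}
Let $A$ be a finitely generated $\Lambda$--module.
\begin{enumerate}
\item An additive map $\phi\colon A\to\bR$ that is bounded on each $Q$--orbit vanishes on
$A_\hyp$.
\item If $a\in A\setminus A_\hyp$, there is an additive map $\phi\colon A\to\bR$ with
$\phi(a)\ne0$ and $\phi(A_\hyp)=0$, such that $q\mapsto\phi(qa')$ has polynomial growth
for each $a'\in A$.
\item If $A\ne A_\hyp$, then some $\chi\in\widehat Q$ occurs in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $pa=0$, where $p=\sum p_qq$ has no zero on the torus $\widehat Q$. The
function $1/p$ is smooth on $\widehat Q$, so its Fourier coefficients $(w_q)$ are
absolutely summable. The convolution of $(w_q)$ with $(p_q)$ is the unit mass at the
identity. As $q\mapsto\phi(qa)$ is bounded, we may rearrange sums to get
\[\phi(a)=\sum_{q',q}w_{q'}p_q\,\phi(q'qa)=\sum_{q'}w_{q'}\phi(q'pa)=0.\]

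(2) Let $I=(p_1,\ldots,p_m)\subseteq\Lambda$ be the annihilator of $a$. Let
$p\mapsto p^*$ be the involution of $\Lambda$ induced by inversion in $Q$. The element
$\sum_jp_j^*p_j$ kills $a$, so it vanishes at some $\chi\in\widehat Q$. Its value there is
$\sum_j|\chi(p_j)|^2$. Thus $I$ lies in the maximal ideal $\fm=\ker\chi$ of $\bC[Q]$.

Put $A_\bC=A\otimes_\bZ\bC$. Since $\bC$ is flat over $\bZ$, the annihilator of
$a\otimes1$ in $\bC[Q]$ is $I\,\bC[Q]\subseteq\fm$. By Krull's intersection theorem
\cite[Theorem 10.17]{AM}, every element of $\bigcap_k\fm^kA_\bC$ is killed by an element
of $1+\fm$. Hence, for some $k$, the element $a$ has nonzero image in the
finite-dimensional space $V=A_\bC/\fm^kA_\bC$.

Each $p\in\Lambda$ acts on $V$ as the scalar $\chi(p)$ plus a nilpotent operator. In
particular, $p$ is invertible on $V$ if it has no zero on $\widehat Q$, and so $A_\hyp$
maps to zero in $V$. Also, each member of a basis of $Q$ acts as a scalar of modulus one
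times a unipotent operator. So the operator norm of $q\in Q$ on $V$ is bounded by a
polynomial in $|q|$. We let $\phi$ be the composition of $A\to V$ with a real linear
functional that is nonzero on the image of $a$.

(3) In the notation above, $V\ne0$ implies $A_\bC/\fm A_\bC\ne0$. Thus $\chi$ occurs in $A$.
\end{proof}

Suppose now that $G/N=Q$. Then $N$ is finitely normally generated, so conjugation makes
$H_1(N,\bZ)$ a finitely generated $\Lambda$--module.

\begin{prop}\label{prop:char}
If $G/N=Q$ is free abelian, then $N$ is negligible on $M$ if and only if no
$\chi\in\widehat Q$ occurs in $A=H_1(N,\bZ)$.
\end{prop}

\begin{proof}
Class-bounded homomorphisms of $N$ correspond to additive maps $A\to\bR$ that are bounded
on each orbit. If no character occurs, these all vanish by parts (3) and (1) of
Lemma~\ref{lem:module}. If $\chi$ occurs, then the real or the imaginary part of a
nonzero equivariant map $A\to\bC_\chi$ is nonzero and bounded on each orbit. Now apply
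Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
The character $t\mapsto z$ occurs in $H_1(H,\bZ)$ exactly when
$H_1(H,\bC)/(t-z)H_1(H,\bC)\ne0$, that is, when $P(z)=0$. (For knot groups, this
observation goes back to Burde and de Rham~\cite{Burde,deRham}.) So the first assertion
follows from Proposition~\ref{prop:char}.

Suppose that $P(e^{i\theta})=0$ and $n=\dim M\ge2$. Write $G=H\rtimes\langle t\rangle$,
and choose a nonzero homomorphism $\phi\colon H\to\bC$ with
$\phi(tht^{-1})=e^{i\theta}\phi(h)$. Embed $(\bR/2\pi\bZ)\times D^{n-1}$ in the interior
of $M$. Let $\Phi^\tau$ be a smooth flow supported in a closed ball $D'$ in the interior
of $D^{n-1}$, with $\Phi^\tau\ne\mathrm{id}$ for $\tau\ne0$. Let $\omega$ be a smooth
function with compact support in the interior of $D^{n-1}$, equal to $1$ on $D'$. For an
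integer $k\ge1$ and $h\in H$, set
\[\rho_k(t)(x,y)=\big(x-\theta\omega(y)/k,\ y\big),\qquad
\rho_k(h)(x,y)=\big(x,\ \Phi^{e^{-k}\operatorname{Re}(\phi(h)e^{ikx})}(y)\big),\]
and extend by the identity. Then $\rho_k$ is a nontrivial homomorphism on $H$. The
relation $\rho_k(t)\rho_k(h)\rho_k(t)^{-1}=\rho_k(tht^{-1})$ holds for $y\in D'$ because
$e^{ik(x+\theta/k)}=e^{i\theta}e^{ikx}$, and both sides are the identity elsewhere.
Finally, $\rho_k\to\rho_0$ in the $C^\infty$ topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian} and Corollary~\ref{cor:3M}]
The torsion subgroup of $H_1(G,\bZ)$ is finite, so it is a negligible subgroup of
$H_1(G,\bZ)$ by Theorem~\ref{thm:main}. Hence (1) and (2) are equivalent.

Let $N$ be the kernel of $G\to Q$, and let $A=H_1(N,\bZ)$. For $\chi\in\widehat Q$ we have
the five-term exact sequence
\[0\to H^1(Q,\bC_\chi)\to H^1(G,\bC_\chi)\to\Hom_Q(A,\bC_\chi)\to H^2(Q,\bC_\chi)\to
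H^2(G,\bC_\chi).\]
If $\chi\ne1$, then $H^*(Q,\bC_\chi)=0$. So $\chi$ occurs in $A$ exactly when
$H^1(G,\bC_\chi)\ne0$. If $\chi=1$, then $H^1(Q,\bC)\to H^1(G,\bC)$ is an isomorphism.
Since $H^2(Q,\bC)=\bigwedge^2H^1(Q,\bC)$, the last map is then the cup product. So the
trivial character occurs exactly when the cup product is not injective.
Proposition~\ref{prop:char} now shows that (2) and (3) are equivalent.

Corollary~\ref{cor:3M} follows from the equivalence of (1) and (2), together with
Corollary~\ref{cor:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
As $\Lambda$ is noetherian, $A_\hyp$ is a finitely generated module. It is therefore
finitely normally generated in $G$. Lemma~\ref{lem:module}(1), applied to the module
$A_\hyp$, shows that it has no nonzero class-bounded homomorphism. So it is negligible by
Theorem~\ref{thm:main}.

For each of the countably many $a\in A\setminus A_\hyp$, Lemma~\ref{lem:module}(2) gives
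a tempered homomorphism $\phi$ with $A_\hyp\le K_\phi$ and $a\notin K_\phi$. Apply
Proposition~\ref{prop:realize} to these homomorphisms together with the zero
homomorphism. The resulting actions have kernel $A_\hyp$, and the remaining assertions
follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:banach}}

\subsection{First and second differences}

For a bounded map $f$ from $G$ to a Banach space, put
\begin{align*}
\alpha_f(h)&=\sup_{x\in G}\|f(hx)-f(x)\|,\\
\beta_f(h)&=\max_{s\in S}\sup_{x\in G}\|f(shx)-f(hx)-f(sx)+f(x)\|.
\end{align*}
Quantities of this kind appear in Gleason's lemmas on Hilbert's fifth problem;
see~\cite{Tao}. If $f$ is constant on the cosets of a normal subgroup $N$, then so are
$\alpha_f$ and $\beta_f$, and both vanish on $N$. We give products of Banach spaces the
maximum norm. Thus $\alpha_{(f,f')}=\max(\alpha_f,\alpha_{f'})$, and likewise for $\beta$.

\begin{lem}\label{lem:wave}
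Let $\phi\colon N\to\bR$ be class-bounded, let $B\subseteq G$ be finite, and let
$\epsilon>0$. There is a map $f$ from $G$ to the closed unit ball of a Banach space,
constant on the cosets of $K_\phi$, such that $\beta_f\le\epsilon\alpha_f$ on $N$ and
$\alpha_f>0$ on $(B\cap N)\setminus K_\phi$.
\end{lem}

\begin{proof}
For $\tau>0$, define a multiplicative homomorphism $\theta$ from $N$ to the Banach
algebra $\ell^\infty(G,\bC)$ by
\[\theta(h)(g)=\exp\big(i\tau\phi(g^{-1}hg)\big).\]
It is trivial on $K_\phi$, and $\|\theta(x^{-1}hx)-1\|=\|\theta(h)-1\|$ for all $x\in G$.
Since $\phi$ is class-bounded, $\|\theta(h)-1\|\to0$ as $\tau\to0$ for each fixed $h$.

Let $\omega(q)=\max(0,1-\epsilon|q|/2)$, a finitely supported function on $G/N$. Choose
$\tau$ so small that $\theta(h)\ne1$ for $h\in(B\cap N)\setminus K_\phi$, and that
$\|\theta(\kappa(s,q))-1\|\le\epsilon/2$ whenever $s\in S$ and $\omega(q)\ne0$. Define
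\[f(\sigma(q)n)=\omega(q)\theta(n)\qquad(q\in G/N,\ n\in N).\]
Then $f(1)=1$, and $f(xn)=f(x)\theta(n)$ for all $x\in G$ and $n\in N$. In particular, $f$
is constant on the cosets of $K_\phi$. For $x=\sigma(q)n$ we have
$sx=\sigma(sq)\kappa(s,q)n$, and therefore
\[\|f(sx)-f(x)\|\le|\omega(sq)-\omega(q)|+\omega(q)\|\theta(\kappa(s,q))-1\|\le\epsilon.\]
For $h\in N$, writing $hx=x(x^{-1}hx)$ gives
\[f(shx)-f(hx)-f(sx)+f(x)=\big(f(sx)-f(x)\big)\big(\theta(x^{-1}hx)-1\big).\]
Hence $\beta_f(h)\le\epsilon\|\theta(h)-1\|$. On the other hand,
$\alpha_f(h)\ge\|f(h)-f(1)\|=\|\theta(h)-1\|$.
\end{proof}

\begin{prop}\label{prop:free}
If $G$ is boundedly indicable, then for every $\epsilon>0$ it has a free
$\epsilon$--small action on a nonempty discrete subset of a Banach space.
\end{prop}

\begin{proof}
Fix an integer $L\ge2/\epsilon$, and let $B=\{g\in G:|g|\le L\}$. Call a normal subgroup
$N$ \emph{admissible} if it is the normal closure of $B\cap N$, and there is a bounded
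map $f$ from $G$ to a Banach space, constant on the cosets of $N$, with
\[\beta_f\le\epsilon\alpha_f\ \text{ on }G,\qquad\inf_{h\notin N}\alpha_f(h)>0.\]
The group $G$ is admissible, with $f=0$. We claim that if $N\ne1$ is admissible, then
there is an admissible $N'$ with $B\cap N'\subsetneq B\cap N$.

Let $f$ be a map as above for $N$. Choose a nonzero class-bounded $\phi\colon N\to\bR$,
and let $N'$ be the normal closure of $B\cap K_\phi$. Then $N'\le K_\phi$ and
$B\cap N'=B\cap K_\phi$. This is a proper subset of $B\cap N$, since otherwise
$N\le K_\phi$. We show that $N'$ is admissible by adding two coordinates to $f$.

First, let $f'$ be given by Lemma~\ref{lem:wave}. Put $f_1=(f,\eta f')$, where $\eta>0$
is so small that $4\eta\le\epsilon\alpha_f$ outside $N$. On $N$ we have
$\beta_{f'}\le\epsilon\alpha_{f'}$, and outside $N$ we have
$\eta\beta_{f'}\le4\eta\le\epsilon\alpha_f$. So $\beta_{f_1}\le\epsilon\alpha_{f_1}$ on
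$G$. The map $f_1$ is constant on the cosets of $N'$, and $\alpha_{f_1}>0$ on the finite
set $B\setminus N'$. Hence there is $c>0$ with $\alpha_{f_1}\ge c$ on $BN'\setminus N'$.

Second, let $f''(x)=\min(|xN'|,L)$, where the length is taken in $G/N'$. We have
$\beta_{f''}\le2$ everywhere and $\alpha_{f''}\ge L$ outside $BN'$. Thus
$\beta_{f''}\le\epsilon\alpha_{f''}$ outside $BN'$, and also on $N'$. Put
$f_2=(f_1,\frac{\epsilon c}2f'')$. On the remaining set $BN'\setminus N'$ we have
\[\tfrac{\epsilon c}2\beta_{f''}\le\epsilon c\le\epsilon\alpha_{f_1}.\]
So $\beta_{f_2}\le\epsilon\alpha_{f_2}$ on $G$. Moreover, $f_2$ is constant on the cosets
of $N'$, and $\alpha_{f_2}\ge c$ outside $N'$. This proves the claim.

Since $B$ is finite, the claim shows that the trivial subgroup is admissible. Let
$f\colon G\to V$ be the corresponding map, and define $F\colon G\to\ell^\infty(G,V)$ by
$F(g)(x)=f(gx)$. Then $\|F(hg)-F(g)\|=\alpha_f(h)$, so $F$ is injective with discrete
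image. The group acts freely on $F(G)$ by $hF(g)=F(hg)$. For $s\in S$ we have
\[\|\Delta_{F(hg)}(s)-\Delta_{F(g)}(s)\|\le\beta_f(h)\le\epsilon\|F(hg)-F(g)\|,\]
so the action is $\epsilon$--small.
\end{proof}

\subsection{Identifying the radical}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Let $K$ be the set of $g\in G$ that act trivially in every $\epsilon$--small action, for
some $\epsilon=\epsilon(g)>0$. It is a normal subgroup.

We show that $G/K$ is boundedly indicable. A nontrivial, finitely normally generated
normal subgroup of $G/K$ has the form $NK/K$, where $N$ is finitely normally generated in
$G$ and $N\not\le K$. For each $n$, some $(1/n)$--small action is nontrivial on $N$.
Proposition~\ref{prop:limit} gives a nonzero class-bounded homomorphism of $N$ that
vanishes on $N\cap K$. It descends to $NK/K$, as required.

If $G/K'$ is any boundedly indicable quotient, then Proposition~\ref{prop:free} gives
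$\epsilon$--small actions of $G$ with kernel $K'$ for every $\epsilon>0$. So $K\le K'$.
This proves (2), with $\Rad(G)=K$.

If $G$ has faithful $\epsilon$--small actions for all $\epsilon$, then $K=1$, and so $G$
is boundedly indicable. The other half of (1) is Proposition~\ref{prop:free}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vn}]
The subgroup $N$ is finitely normally generated. If $N\le\Rad(G)$, then $N$ is negligible
by Theorem~\ref{thm:banach}(2) and Lemma~\ref{lem:small}.

For the converse, we first note that a boundedly indicable group is locally indicable.
Indeed, let $H\ne1$ be a finitely generated subgroup. A nonzero homomorphism from the
normal closure of $H$ to $\bR$ is nonzero on some conjugate of $H$, so $H$ surjects onto
$\bZ$. Locally indicable groups are left-orderable~\cite{BH}.

Now suppose that $N$ is negligible, and let $N_1$ be the preimage of $\Rad(G/N)$ in $G$.
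By the first paragraph, applied to $G/N$, the subgroup $N_1$ is also negligible. The
quotient $G/N_1$ is left-orderable and virtually nilpotent. So $N_1$ has no nonzero
class-bounded homomorphism, by Theorem~\ref{thm:main}(2). The same then holds for its
image in $G/\Rad(G)$. This image is finitely normally generated, so it is trivial.
\end{proof}

\section{General group actions and questions}\label{sec:general}

\subsection{Actions with a large stable letter}

Let $G=H\rtimes_\psi\langle t\rangle$, with $H$ finitely generated and
$tht^{-1}=\psi(h)$. For $f\in\Diff^1(M)$, let $\rho_f$ be the action with $\rho_f(t)=f$
and $\rho_f(H)=1$. The theorem of~\cite{BKKT} is the case $f=\mathrm{id}$ and
$\mu=\nu=1$ of the following.

\begin{prop}\label{prop:gap}
Suppose that $C>0$ and $0<\mu\le\nu$ satisfy
\[C^{-1}\mu^k\|v\|\le\|Df^k(v)\|\le C\nu^k\|v\|\qquad\text{for all }k\ge0,\ v\in TM.\]
If no eigenvalue of $\psi^*$ has modulus in $[\mu,\nu]$, then $\rho(H)=1$ for all $\rho$
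in a neighborhood of $\rho_f$.
\end{prop}

\begin{proof}
Suppose that $\rho_n\to\rho_f$ and $\rho_n(H)\ne1$. Let $R$ be a finite symmetric
generating set of $H$. Let $\delta_n>0$ be the maximum of $\|\rho_n(r)x-x\|$ over
$r\in R$ and $x\in M$, attained at a point $x_n$. Then $\delta_n\to0$, and we may assume
that $x_n\to x$. For $k\in\bZ$ put $x_{n,k}=\rho_n(t^k)x_n$, so that $x_{n,k}\to f^k(x)$.

Apply Lemma~\ref{lem:small} and \eqref{eq:add} to the group $H$. Along a subsequence, the
limits
\[\phi_k(h)=\lim_n\delta_n^{-1}\big(\rho_n(h)x_{n,k}-x_{n,k}\big)\in T_{f^k(x)}M\]
exist for all $k\in\bZ$ and $h\in H$, and they are homomorphisms in $h$. We have
$\phi_0\ne0$, and $\|\phi_k(r)\|\le1$ for all $r\in R$. So the $\phi_k$ induce linear
maps on $H_1(H,\bR)$ with uniformly bounded norms.

The diffeomorphism $\rho_n(t)$ sends $x_{n,k}$ to $x_{n,k+1}$, and it sends
$\rho_n(h)x_{n,k}$ to $\rho_n(\psi(h))x_{n,k+1}$. As $\rho_n(t)\to f$ in the $C^1$
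topology, the mean value theorem in a chart gives $\phi_{k+1}\circ\psi_*=Df\circ\phi_k$.
Hence
\[\phi_0(w)=Df^{-k}\big(\phi_k(\psi_*^kw)\big)\qquad(k\in\bZ,\ w\in H_1(H,\bR)).\]
Split $H_1(H,\bR)=E^-\oplus E^+$, where the eigenvalues of $\psi_*$ have modulus less
than $\mu$ on $E^-$ and greater than $\nu$ on $E^+$. Letting $k\to+\infty$ gives
$\phi_0(E^-)=0$, and letting $k\to-\infty$ gives $\phi_0(E^+)=0$. This contradicts
$\phi_0\ne0$.
\end{proof}

The spectral condition is sharp for every hyperbolic $\psi^*$. Let $\lambda$ be an
eigenvalue minimizing $|\log|\lambda||$, and let $\phi\colon H\to\bC$ be a nonzero
homomorphism with $\phi\circ\psi=\lambda\phi$. On the Riemann sphere, let $t$ act by
$f(z)=\lambda z$, and let $h\in H$ act by $z\mapsto z+\delta\phi(h)$. These actions tend
to $\rho_f$ as $\delta\to0$. The derivative bounds hold with
$\{\mu,\nu\}=\{|\lambda|,|\lambda|^{-1}\}$, and no eigenvalue has modulus in the open
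interval $(\mu,\nu)$.

\subsection{The hypotheses on the quotient}\label{ss:examples}

In both examples below, $N=\langle n\rangle$ is infinite cyclic and $G$ acts on it by
$\pm1$. So $N$ has a nonzero class-bounded homomorphism.

The infinite dihedral group $N\rtimes\bZ/2$ is generated by two involutions, so all of
its sufficiently small actions are trivial. Thus left-orderability cannot be dropped from
Theorem~\ref{thm:main}(2).

Next let $G=N\rtimes Q$, where $Q=\langle a,t\mid tat^{-1}=a^3\rangle$, the element $a$
inverts $n$, and $t$ commutes with $n$. The group $Q$ is left-orderable and metabelian.
A sufficiently small action of $G$ kills $a$, by Corollary~\ref{cor:cyclic} applied to
$Q$. It therefore kills $n^2$, and hence $n$. Thus virtual nilpotence cannot be dropped
either.

\subsection{Questions}

By Theorem~\ref{thm:main}, a group with faithful actions arbitrarily near $\rho_0$ is
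boundedly indicable. By Theorem~\ref{thm:banach}, any further obstruction must use more
about $M$ than the Lipschitz estimates of Lemma~\ref{lem:linear}.

\begin{que}
Which boundedly indicable groups have faithful $C^1$ actions arbitrarily near $\rho_0$ on
a given compact manifold? Does the answer depend on the dimension?
\end{que}

\begin{que}
Which fibered hyperbolic $3$--manifolds have boundedly indicable fundamental groups?
\end{que}

\end{document}
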